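\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\Ex}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\ba}{\mathbf a}
\newcommand{\Et}{\widetilde E}
\newcommand{\Ut}{\widetilde U}
\newcommand{\ef}{\varepsilon_{\rm ef}}
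\newcommand{\Ein}{E^{\rm in}}

\title{Optimal Effective Medium Theory for Plasmonic Heating:\\
{\Large Periodic and Random Clusters without Smallness Conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cluster of metallic nanoparticles of size $\delta$ and spacing $d$, illuminated near a plasmonic resonance, acts as a distributed heat source. We identify the effective model for the temperature and find the exact order of its error.
\begin{enumerate}
\item For a periodic cluster, the model is the heat equation of the background, driven by the Joule heat of the homogenized Maxwell system. At every point $x$ outside the particles $D$, and for all times, the error is $\mathcal O\big(d+(\delta/d)^3+d^3/\dist(x,D)\big)$. None of the three terms can be improved.
\item For a cluster with independent random cells, the same estimate holds with a random constant all of whose moments are bounded.
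\end{enumerate}
For losses of order $\delta^h$ and $d\sim\delta^{1-h/3}$, this covers the whole range $0<h<3$, all particle shapes and arbitrarily large conductivities. The interaction between the particles need not be small. Cao, Mukherjee and Sini stated an error $\mathcal O(d^{6/7})$ outside a weakly interacting periodic cluster, for $9/5<h<2$. Their model contains an additional heat capacity, which we show must be removed. The proof replaces the resonant cluster by an exactly equivalent medium with bounded coefficients, and then applies a local div-curl estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Near a plasmonic resonance, the electric field inside a metallic nanoparticle is much larger than the incident field. A cluster of negligible volume can therefore absorb a fixed amount of light and release it as heat. Photothermal therapy and thermal imaging rely on this effect. For such applications one needs the temperature inside the cluster, and one needs it for clusters that are neither weakly interacting nor perfectly ordered.

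The heat produced by one nanoparticle was analyzed in \cite{ARR,MS}, and a Maxwell--Garnett theory for plasmonic composites is given in \cite{ARYZ}. The closest work is that of Cao, Mukherjee and Sini \cite{CMS}, who posed the effective medium problem for the coupled Maxwell and heat equations. Their discrete model was used for feedback control in \cite{MRS}. Their continuous model \cite[Theorem 1.2]{CMS} concerns a periodic cluster with losses of order $\delta^h$, conductivity of order $\delta^{-\beta}$ and spacing $d\sim\delta^{1-h/3}$. It assumes $9/5<h=\beta<2$ and two smallness conditions, one thermal and one electromagnetic. The error is stated as $\mathcal O(d^{6/7})$ outside the region occupied by the cluster. Other scalings and non-periodic clusters are proposed there as extensions.

We treat two types of distributions:
\begin{enumerate}
\item Periodic distributions, in Theorem \ref{T1}. We obtain the optimal error, inside as well as outside the cluster, without the restrictions just listed.
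\item Random distributions, in Theorem \ref{T2}. The position, shape, size and material of the particles vary independently from cell to cell, and the rate is unchanged.
\end{enumerate}

\subsection{The Models and the Asymptotic Regimes}

\subsubsection{The Models}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^3$ and let $0<d\le1$. For $j\in\Z^3$, let $Q_j$ be the open cube of side $d$ centered at $z_j:=dj$, and let $\tau Q_j$ be the concentric cube of side $\tau d$. To each cell we assign a particle $D_j$, which is any measurable set, and a contrast $\eta_j\in\mathbb C$, with
\[
D_j\subset B(y_j,\delta),\qquad B(y_j,2\delta)\subset\tfrac12Q_j,\qquad \Im\eta_j>0 .
\]
The cluster is $D:=\bigcup_{j\in\cJ}D_j$, where $\cJ:=\{j:Q_j\subset\Omega\}$.

We choose units in which the background parameters equal $1$. The permittivity is $\varepsilon:=1+\sum_{j\in\cJ}\eta_j\chi_{D_j}$. Given a unit plane wave $\Ein$ of wave number $k>0$, the electric field solves
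\begin{equation}\label{maxwell}
\curl\curl E-k^2\varepsilon E=0\ \text{ in }\R^3,\qquad E-\Ein\text{ satisfies the Silver--M\"uller condition}.
\end{equation}
The temperature solves
\begin{equation}\label{heat}
c\,\partial_tu-\dv(\gamma\nabla u)=J(x)f(t)\ \text{ in }\R^3\times(0,\infty),\qquad u(\cdot,0)=0,\qquad J:=\Im(\varepsilon)|E|^2 .
\end{equation}
Here $c=\gamma=1$ outside $D$. We assume $c_*^{-1}\le c\le c_*$, $\gamma\ge c_*^{-1}$ and $\gamma\in L^\infty$, but no constant will depend on $\sup\gamma$. The modulation $f$, which absorbs the physical prefactor, vanishes for $t<0$ and has finite total variation $\|f\|_{BV}$ on $\R$.

We define $u$ by Duhamel's formula with the heat kernel of \eqref{heat}, which makes sense for $J\in L^1$. For smooth particles, this is the solution for which $u$ and $\gamma\partial_\nu u$ are continuous across $\partial D$.\footnote{The flux condition is displayed with $\gamma^{-1}$ in \cite{CMS}. The variational formulation of that paper, and the restatement in \cite{MRS}, use the condition adopted here.} The power absorbed by the $j$-th particle is $q_j:=\int_{D_j}J$.

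\subsubsection{The Asymptotic Regimes}

Set $\theta:=(\delta/d)^3$. The electromagnetic data enter our constants only through a number $K\ge1$ such that
\begin{equation}\label{K}
|D_j|\,d^{-3}\le K\ell_j\quad\text{for all }j,\qquad \ell_j:=\Im\eta_j/|\eta_j|^2=-\Im(\eta_j^{-1}).
\end{equation}
Nothing is assumed about $\Re(\eta_j^{-1})$, so the frequency may be at, near or far from any resonance. In the regime of \cite{CMS}, namely
\begin{equation}\label{regime}
|\eta_j|\sim1,\qquad\Im\eta_j\sim\delta^h,\qquad d\sim\delta^{1-h/3},
\end{equation}
$K$ stays bounded and $\theta\sim\delta^h$. Both $d$ and $\theta$ tend to zero exactly when $0<h<3$.

\subsection{Function Spaces and Preliminaries on Volume Potentials}

The dot product is bilinear, $\langle U,V\rangle:=\int U\cdot\overline V$, and $X^T$ is the transpose of an operator $X$ for the bilinear pairing. Unlabeled norms are $L^2$ norms or operator norms. The space $\cH^m$ consists of the fields that are $H^m$ in $\Omega$ and in $\R^3\setminus\overline\Omega$, and $\nabla'$ is the gradient taken on each side. We write $A\lesssim B$ if $A\le CK^NB$, where $N$ is an absolute constant and $C$ depends only on $\Omega,k,c_*$.

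With $\mathcal G^{(k)}(x):=e^{ik|x|}/(4\pi|x|)$, define
\[
\G P:=(k^2+\nabla\dv)(\mathcal G^{(k)}*P),\qquad \M P:=-\nabla\dv(\mathcal G^{(0)}*P),\qquad\cR:=\Re\G+\M ,
\]
where $\Re\G$ and $\Im\G$ are obtained from the real and imaginary parts of the kernel. The magnetization operator $\M$ is the orthogonal projection onto gradients. The retardation operator $\cR$ has the kernel
\begin{equation}\label{R}
\frac{k^2}{8\pi|x|}\Big(I+\frac{x\otimes x}{|x|^2}\Big)+\mathcal O(|x|).
\end{equation}
For compactly supported $P\in L^2$ we have $\G P\in L^2_{\rm loc}$, $\dv(\G P+P)=0$ and $\curl\G P=k^2\curl(\mathcal G^{(k)}*P)\in H^1_{\rm loc}$. The kernel of $\Im\G$ is $\frac{k^3}{16\pi^2}\int_{\mathbb S^2}(I-\omega\otimes\omega)e^{ik\omega\cdot x}d\omega$, so
\begin{equation}\label{pos}
\Im\langle\G P,P\rangle\ge0 .
\end{equation}
In terms of $P_j:=\eta_j\chi_{D_j}E$, problem \eqref{maxwell} is equivalent to the Lippmann--Schwinger system
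\begin{equation}\label{LS}
\eta_j^{-1}P_j-\sum_{i\in\cJ}\G P_i=\Ein\quad\text{in }D_j,\quad j\in\cJ .
\end{equation}
By \eqref{pos} and $\ell_j>0$, this system is coercive and has a unique solution.

\subsection{Statement of the Results}

For $L\in\mathbb N$, repeat periodically the cells with $j\in[-L/2,L/2)^3$. Let $\M_\T$ be the orthogonal projection onto gradients on the torus $\T:=\R^3/Ld\Z^3$. For $\xi\in\mathbb C^3$, let $P$ be the periodic field, supported in the particles, that solves the coercive problem
\begin{equation}\label{cell}
\eta_j^{-1}P+\M_\T P-\cR(\chi_{D_j}P)=\xi\ \text{ in each }D_j,\qquad\text{and set}\quad\A_L\xi:=\fint_\T P .
\end{equation}
This is the quasi-static cell problem, with retardation kept inside each particle.

To an effective polarization matrix $\A$ we associate the solution $E_f$ of \eqref{maxwell} with $\varepsilon$ replaced by $\ef:=I+\A\chi_\Omega$. The effective temperature is the bounded solution of
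\begin{equation}\label{W}
\partial_tW-\Delta W=J_f(x)f(t),\qquad W(\cdot,0)=0,\qquad J_f:=\chi_\Omega\,\Im(\A E_f\cdot\overline{E_f}).
\end{equation}

\subsubsection{The Periodic Effective Model: Theorem \ref{T1}}

\begin{theorem}\label{T1}
Assume that $\eta_j=\eta$ and $D_j=z_j+D_0$ for all $j$, and let $\A:=\A_1$. There are an absolute constant $N$ and a constant $C=C(\Omega,k,c_*)$ such that $q_j\le CK^Nd^3$ for every $j\in\cJ$, and
\begin{equation}\label{main}
|u(x,t)-W(x,t)|\le CK^N\|f\|_{BV}\Big(d+\theta+\frac{d^3}{\dist(x,D)}\Big)
\end{equation}
for all $x\notin\overline D$ and all $t>0$. Inside the particles,
\begin{equation}\label{inside}
\fint_{D_j}|u(x,t)-W(x,t)|\,dx\le CK^N\|f\|_{BV}\big(d+\theta+d^3|D_j|^{-1/3}\big).
\end{equation}
\end{theorem}

In the regime \eqref{regime}, for every $0<h<3$ and every conductivity exponent $\beta\ge0$, this gives
\[
u-W=\mathcal O\big(\delta^{\min\{h,\,1-h/3\}}\big)\quad\text{wherever }\dist(x,D)\ge d^2/4 ,
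\]
and in particular on all of $\R^3\setminus\Omega$. For $h\ge3/4$ the error is $\mathcal O(d)$.

The matrix $\A$ can be computed from a single particle. Define $\cP\xi:=d^{-3}\int_{D_0}(\eta^{-1}+\M-\cR)^{-1}\xi$, where the inverse is taken in $L^2(D_0)^3$.

\begin{proposition}\label{CM}
The matrix $\A_{CM}:=(I-\frac13\cP)^{-1}\cP$ is well defined, and $|\A-\A_{CM}|\le CK^2(\delta/d)^2$. If $D_0$ is a ball of small radius $\delta$ and $|\eta^{-1}+\frac13|\le\frac1{30}$, then $|\A_{CM}-\A_{\rm ball}|\le CK^2\delta d^3$, where
\begin{equation}\label{ball}
\A_{\rm ball}:=\frac{\vartheta}{\eta^{-1}+\frac{1-\vartheta}{3}-\frac4{15}k^2\delta^2}\,I,\qquad\vartheta:=\frac{4\pi}3\theta .
\end{equation}
If $\delta^2=\mathcal O(d^3)$, which means $h\ge1$ in \eqref{regime}, then Theorem \ref{T1} also holds with these matrices in place of $\A$.
\end{proposition}

Each term in \eqref{main} is necessary.

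\begin{proposition}\label{sharp}
Consider periodic clusters with $K$ bounded, $y_j=z_j$, $\delta\le d/16$, $|D_0|\ge a\delta^3$ and $\Im\A\ge aI$, for a fixed $a>0$. Let $f=\chi_{(0,\infty)}$ and $t=1$. There are $c_0>0$ and a closed ball $O\subset\R^3\setminus\overline\Omega$ such that the following hold for small $d$.
\begin{enumerate}
\item The cluster and its translate by $de_1/8$ have the same $W$, and $\max_O|u-W|\ge c_0d$ for one of them.
\item If $\gamma\equiv1$, then $\max_O|u-W|\ge c_0\theta$ for one of the choices $c|_D=1$ and $c|_D=2$.
\item If $c\equiv\gamma\equiv1$, there is $j\in\cJ$ with $u-W\ge c_0d^3/|x-y_j|-C(d+\theta)$ for $2\delta\le|x-y_j|\le d$.
\end{enumerate}
Such clusters exist in the regime \eqref{regime} for every $0<h<3$.
\end{proposition}

\subsubsection{The Random Effective Model: Theorem \ref{T2}}

We write $|Z|_p:=(\Ex|Z|^p)^{1/p}$ for a random variable $Z$.

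\begin{theorem}\label{T2}
Assume that the cell data $(\eta_j,D_j-z_j,y_j-z_j)$, $j\in\Z^3$, are independent and identically distributed, and that \eqref{K} holds almost surely. Then $\A_L$ converges in every moment, as $L\to\infty$, to a deterministic matrix $\A$. For this matrix, for all $x\notin\overline D$ and all $t>0$,
\[
|u(x,t)-W(x,t)|\le\mathcal C(x)\|f\|_{BV}\Big(d+\theta+\frac{d^3}{\dist(x,D)}\Big).
\]
For every $p<\infty$ we have $\sup_x|\mathcal C(x)|_p\le C_p$ and $|q_j|_p\le C_pd^3$, where $C_p$ depends only on $p,K,\Omega,k,c_*$.
\end{theorem}

\subsection{Discussion about the Results}

\begin{enumerate}
\item \emph{There is no additional heat capacity.} The model of \cite[Theorem 1.2]{CMS} has the form $((1+b\chi_\Omega)\partial_t-\Delta)W_b=F(x)f(t)$, with $b$ proportional to $\delta^\beta\gamma|_D$. To leading order $F$ does not depend on $\gamma|_D$, and for balls it is a constant multiple of a nonnegative function. Take $F\ge0$ and $f$ nondecreasing, both nonzero. Then $\partial_tW_b\ge0$. For $b'>b$, the difference $W_b-W_{b'}$ solves the equation with parameter $b'$ and source $(b'-b)\chi_\Omega\partial_tW_b$, so it becomes positive everywhere. That model thus gives different exterior temperatures for different conductivities. By Theorem \ref{T1}, the true limit does not depend on $\gamma|_D$. Hence the statement in \cite{CMS} cannot hold as written, and \eqref{W} corrects it.

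\item \emph{The exponent $h=2$.} Omitting the classical size correction $\frac4{15}k^2\delta^2$ (see \cite{BH}) changes $\A_{\rm ball}^{-1}$ by a quantity of order $\delta^{2-h}$. This exceeds $d^{6/7}$ when $h>8/5$, and it does not tend to zero when $h\ge2$. This is why $\cR$ is kept in \eqref{cell}. The same power $d^3/\delta\sim\delta^{2-h}$ measures the self-heating of a particle. For $h<2$, particles of volume $\sim\delta^3$ have the effective temperature, by \eqref{inside}. For $h\ge2$, convergence can fail next to them, by Proposition \ref{sharp}. The competition between collective heating and self-heating is known in physics \cite{Baffou}.

\item \emph{Denser clusters.} If $d\sim\delta^\lambda$ with $\lambda>1-h/3$, then $K\sim\delta^{3-3\lambda-h}$ is unbounded, and $\ef$ may be unbounded too. Since \eqref{main} is polynomial in $K$, it still gives convergence when $\lambda$ is close enough to $1-h/3$. We do not determine the largest admissible $\lambda$. Some restriction on $K$ is to be expected, because high-index particles with $K\sim d^{-2}$ generate an effective permeability \cite{BBF}.
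\end{enumerate}

Quantitative homogenization is well developed for uniformly elliptic coefficients. See \cite{Sus} for the periodic Maxwell system, \cite{GGGM} for scalar scattering by random media, and \cite{AL,GNO,JR,Zhuge} for large-scale regularity, the last two across an interface. These results do not apply uniformly here, since $\Re\varepsilon$ changes sign, $\Im\varepsilon\to0$, and $E$ is unbounded in $L^2(\Omega)$. We remove the degeneracy by an exact change of unknown (Lemma \ref{equiv}). We then prove a local, quantitative version of the div-curl and oscillating test function arguments of Murat and Tartar \cite{MT} (Proposition \ref{key}). This one inequality gives both the bound on every $q_j$ and the convergence rate of the heat source. Deducing regularity from the growth of correctors is an idea of \cite{AL,GNO}. The corrector bounds in Section \ref{random} adapt the sensitivity and buckling arguments of \cite{GO,JO} to our operator-valued coefficients.

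\section{Proof of Theorem \ref{T1}}

Periodicity is not used before Section \ref{end1}, so the estimates below will also serve for Theorem \ref{T2}.

\subsection{Constructing an Equivalent Integral Equation}

Call a bounded operator, or a matrix, $X$ \emph{passive} if
\begin{equation}\label{passive}
X^T=X,\qquad\|XV\|^2\le K_1\Im\langle XV,V\rangle\quad\text{for all }V,
\end{equation}
where $K_1=CK\ge K$ is fixed below. Then $\|X\|\le K_1$ and
\begin{equation}\label{coercive}
\Re\big[(1-iK_1)\langle(I+X)V,V\rangle\big]\ge\|V\|^2-\|XV\|\|V\|+\|XV\|^2\ge\tfrac34\|V\|^2 .
\end{equation}

We spread the polarization of each particle over its cell without changing the field outside the cell. The operator $\mathcal L:=-\Delta(\Delta+k^2)$ has the fundamental solution $\Theta(x):=(1-\cos k|x|)/(4\pi k^2|x|)$, and $|\nabla^m\Theta(x)|\le C_m|x|^{1-m}$ for bounded $x$. Fix real cutoffs $\zeta_j=\zeta((\cdot-z_j)/d)\in C_c^\infty(\frac34Q_j)$ equal to $1$ on $\frac58Q_j$. For $P\in L^2(D_j)^3$, set
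\[
S_jP:=P-\mathcal L\big(\zeta_j(\Theta*P)\big).
\]
The real operator $S_j:L^2(D_j)^3\to L^2(Q_j)^3$ has three properties.
\begin{itemize}
\item[(S1)] $S_jP$ is supported in $\operatorname{supp}\nabla\zeta_j$, which lies at distance at least $d/16$ from $D_j$. Hence $|S_jP|\le Cd^{-3}\|P\|_{L^1}$ and $\|S_j\|^2\le C|D_j|d^{-3}\le K_1\ell_j$. This fixes $K_1$.
\item[(S2)] If $\Delta v=0$ or $(\Delta+k^2)v=0$ in $Q_j$, then $\mathcal Lv=0$, and integration by parts gives $S_j^Tv=v|_{D_j}$.
\item[(S3)] With $w:=\zeta_j(\Theta*P)$, we have $\G(P-S_jP)=(k^2+\nabla\dv)\Delta w$. Both $\M$ and $\M_\T$ map $P-S_jP$ to $-\nabla\dv(\Delta+k^2)w$. These fields are supported in $\frac34Q_j$.
\end{itemize}
The kernel of $\Im\G$ solves the Helmholtz equation in each variable, so $S_j^T(\Im\G)S_j=\Im\G$ on $L^2(D_j)^3$ by (S2). Therefore
\[
N_j:=\G-S_j^T\G S_j,\qquad N_j^0:=N_j+S_j^T\cR S_j=\cR-\M+S_j^T\M S_j
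\]
are real symmetric operators on $L^2(D_j)^3$. Define
\[
X_j:=S_j(\eta_j^{-1}-N_j)^{-1}S_j^T,\qquad X_j^0:=S_j(\eta_j^{-1}-N_j^0)^{-1}S_j^T,\qquad X:=\sum_{j\in\cJ}X_j,\qquad\ba:=I+X .
\]
Both inverses have norm at most $\ell_j^{-1}$.

\begin{lemma}\label{equiv}
The operators $X_j$ and $X_j^0$ are passive, and $\|X_j-X_j^0\|\lesssim d^2$. The field $\Et:=\Ein+\sum_{j\in\cJ}\G S_jP_j$ satisfies
\begin{equation}\label{LS2}
\Et=\Ein+\G X\Et,\qquad q_j=\Im\langle X_j\Et,\Et\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Symmetry is clear. If $P=(\eta_j^{-1}-N_j)^{-1}S_j^TV$, then
\begin{equation}\label{diss}
\Im\langle X_jV,V\rangle=\Im\langle P,(\eta_j^{-1}-N_j)P\rangle=\ell_j\|P\|^2\ge K_1^{-1}\|S_jP\|^2=K_1^{-1}\|X_jV\|^2 .
\end{equation}
The same holds for $X_j^0$. By \eqref{R}, $\cR$ has norm at most $Cd^2$ on $L^2(Q_j)^3$. The resolvent identity gives $\|X_j-X_j^0\|\le C\|S_j\|^4\ell_j^{-2}d^2\lesssim d^2$.

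The field $w_j:=\Ein+\sum_{i\ne j}\G P_i$ solves the Helmholtz equation in $Q_j$. By (S3), it equals $\Et-\G S_jP_j$ there. So \eqref{LS} and (S2) give
\[
(\eta_j^{-1}-\G)P_j=S_j^Tw_j=S_j^T\Et-S_j^T\G S_jP_j .
\]
Thus $P_j=(\eta_j^{-1}-N_j)^{-1}S_j^T\Et$ and $S_jP_j=X_j\Et$. Since $q_j=\ell_j\|P_j\|^2$, \eqref{LS2} follows from \eqref{diss}.
\end{proof}

Call a Lipschitz function \emph{flat} if it is constant on each $\frac34Q_j$. Flat functions commute with all $X_j$ and $X_j^0$. Hence \eqref{coercive} for $\ba$ remains true with a nonnegative flat weight. We fix a smooth partition of unity $\omega_j=\omega((\cdot-z_j)/d)\ge0$, with $\omega_j=1$ on $\frac34Q_j$ and $\omega_j=0$ outside $\frac54Q_j$. Finite linear combinations of the $\omega_j$ are flat.

\begin{lemma}\label{stab}
If $Z$ is passive on $L^2(\Omega)^3$ and $b\in L^2_{\rm loc}$, the equation $V=b+\G ZV$ has a unique solution, and $\|ZV\|\le K_1\|b\|_{L^2(\Omega)}$.
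\end{lemma}

\begin{proof}
By \eqref{pos}, $\|ZV\|^2\le K_1\Im\langle ZV,V\rangle\le K_1\Im\langle ZV,b\rangle$. This gives the bound, and hence $\|V\|_{L^2(\Omega)}\lesssim\|b\|_{L^2(\Omega)}$. The operators $\tau Z$, $0\le\tau\le1$, are passive too, so existence follows by the method of continuity.
\end{proof}

It follows that $\dv(\ba\Et)=0$, that $|\Et|\lesssim1$ at distance at least $1$ from $\Omega$, and that
\begin{equation}\label{global}
\|\curl\Et\|_{L^6(B(x,1))}\lesssim1,\qquad\|\Et\|_{L^2(B(x,s))}\lesssim s^{3/2}\qquad(x\in\R^3,\ s\ge1).
\end{equation}

\subsection{The Cell Problem and the Correctors}\label{corr}

Let $X^0$ be the direct sum of the $X_j^0$ over the cells of $\T$, and let $\ba^0:=I+X^0$. By \eqref{coercive}, for each $\xi\in\mathbb C^3$ there is a unique periodic $\psi$ of mean zero such that $\cE:=\xi+\nabla\psi$ satisfies $\dv(\ba^0\cE)=0$.

\begin{lemma}\label{AL}
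We have $\A_L\xi=\fint_\T X^0\cE$, and $\A_L$ is passive.
\end{lemma}

\begin{proof}
Let $P=\sum_jP^j$ solve \eqref{cell}, with $P^j$ supported in $D_j$, and put $\cE':=\xi-\M_\T\sum_jS_jP^j$. The field $w:=\M_\T P-\M P^j$ has zero curl and divergence in $Q_j$, so it is harmonic there. By (S3), $\cE'=\xi-w-\M S_jP^j$ in $Q_j$. Then (S2) and \eqref{cell} give $S_j^T\cE'=(\eta_j^{-1}-N_j^0)P^j$, that is, $X^0\cE'=\sum_jS_jP^j$. Hence $\ba^0\cE'$ is divergence free and $\cE'=\cE$. The formula follows because $\int S_jP^j=\int P^j$.

For two vectors $\xi_1,\xi_2$ we have $\xi_2\cdot(I+\A_L)\xi_1=\fint\cE_2\cdot\ba^0\cE_1$, which gives symmetry. Finally,
\[
K_1\Im(\A_L\xi\cdot\overline\xi)=K_1\Im\fint X^0\cE\cdot\overline\cE\ge\fint|X^0\cE|^2\ge|\A_L\xi|^2 .\qedhere
\]
\end{proof}

Write $\psi_l,\cE_l$ when $\xi=e_l$. Let $\sigma_l$ be the periodic divergence-free field of mean zero with $\curl\sigma_l=\ba^0\cE_l-(I+\A_L)e_l$.

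From now on, $L$ is such that the periodized cells agree with the given cells for $j\in\cJ$, and $\A$ is any passive matrix. On these cells,
\begin{equation}\label{correctors}
(\ba-\ef)e_l=\curl\sigma_l-\ba\nabla\psi_l+\varrho_l,\qquad\varrho_l:=(X-X^0)\cE_l+(\A_L-\A)e_l .
\end{equation}
We measure the correctors by
\[
\Lambda_j:=1+d^{-5/2}\sum_{l=1}^3\big(\|\psi_l\|_{L^2(Q_j)}+\|\sigma_l\|_{L^2(Q_j)}+\|\varrho_l\|_{L^2(Q_j)}\big)\quad(j\in\cJ).
\]
We put $\Lambda_j:=1$ for $j\notin\cJ$, and $\Lambda:=\sum_j\Lambda_j\chi_{Q_j}$.

\subsection{Solvability and Regularity of the Effective Maxwell Problem}

The operator $X_f:=\A\chi_\Omega$ is passive, so $E_f=\Ein+\G X_fE_f$ is well defined by Lemma \ref{stab}. For compactly supported $v\in L^2$, let $\cT v$ be the solution of $V=\G(X_fV+v)$. Then $\curl\curl V=k^2(\ef V+v)$. The symmetry of $\G$ and $X_f$ gives the reciprocity relation
\begin{equation}\label{recip}
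\int\cT v\cdot g=\int v\cdot\cT g .
\end{equation}
In Sections 2.3--2.5 we write $B_s:=B(x_0,s)$, where $\dist(x_0,\Omega)\le2$. The radii in the statements are at most a fixed constant depending on $\Omega$.

We use the classical regularity theorem for transmission problems; see \cite[Chapter 4]{McL}. Let $m\in\{1,2\}$ and $a\in\{I,\ef\}$. If $\nabla\phi\in L^2$ and $\dv(a\nabla\phi)=g_0+\dv g$ in $\R^3$, then
\[
\|\nabla\phi\|_{\cH^m}\lesssim\|\nabla\phi\|+\|g_0\|_{\cH^{m-1}}+\|g\|_{\cH^m}.
\]
The usual proof gives the polynomial dependence on $K$. One flattens $\partial\Omega$ and takes $m$ tangential difference quotients in the weak formulation, which is coercive by \eqref{coercive}. One then recovers the normal derivatives from the equation on each side. Each step costs a power of $K_1$.

Decompose $V\in L^2$ as $\nabla\phi+V_0$ with $\dv V_0=0$. Then $\|\nabla V_0\|=\|\curl V\|$ and $-\Delta V_0=\curl\curl V$. Applying the theorem to $V_0$ (when $m=2$) and then to $\phi$ gives
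\begin{equation}\label{reg}
\|V\|_{\cH^m}\lesssim\|V\|+\|\curl V\|_{\cH^{m-1}}+\|\dv(\ef V+g)\|_{\cH^{m-1}}+\|g\|_{\cH^m}.
\end{equation}
Here the curl and the divergence are distributions on $\R^3$, assumed to be functions.

\begin{lemma}\label{local}
If $\curl\curl V=k^2\ef V$ in $B_s$, then $\|V\|_{L^\infty(B_{s/2})}\lesssim s^{-3/2}\|V\|_{H(\curl,B_s)}$. Moreover, $\|E_f\|_{L^\infty(B_s)}+\|\nabla'E_f\|_{L^6(B_s)}\lesssim1$.
\end{lemma}

\begin{proof}
Normalize $\|V\|_{H(\curl,B_s)}=1$. For a cutoff $\kappa$ in $B_s$ we have $\dv(\ef\kappa V)=\nabla\kappa\cdot\ef V$. So \eqref{reg} with $m=1$ gives $\|\nabla'V\|_{L^2(B_{3s/4})}\lesssim s^{-1}$. The field $\curl V$ is divergence free and its curl is $k^2\ef V$, so $\nabla\curl V$ obeys the same bound. Now let $\kappa$ be supported in $B_{3s/4}$ and equal to $1$ on $B_{s/2}$. Then \eqref{reg} gives $\|\kappa V\|_{\cH^m}\lesssim s^{-m}$ for $m=1,2$. Agmon's inequality $\|U\|_{L^\infty}^2\le C\|U\|_{\cH^1}\|U\|_{\cH^2}$ proves the first claim. The second follows from the $\cH^2$ bound on a ball of fixed size, Lemma \ref{stab} and Sobolev's inequality.
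\end{proof}

Given $r>0$, put $r_n:=2^nr$. Let $n$ run from $0$ up to the first index with $r_n\ge\operatorname{diam}\Omega+2$. Choose smooth functions $0\le\kappa_n\le1$ with $\sum_n\kappa_n=1$ on $\Omega$ and $|\nabla\kappa_n|\le C/r_n$. We take $\kappa_0$ supported in $B_{4r}$, and $\kappa_n$ supported in $B_{4r_n}\setminus B_{r_n}$ for $n\ge1$. Set
\[
\cN_s(U):=\|U\|_{L^2(\Omega)}+s\|\nabla U\|_{L^2(\Omega)}.
\]

\begin{lemma}\label{decay}
Let $v$ be supported in $B_r$. Assume that $\|v\|+r\|\nabla'v\|\le1$ with $v\in\cH^1$, or that $\|v\|+r\|\dv v\|\le1$. Then $\cN_{4r_n}(\kappa_n\cT v)\lesssim2^{-3n/2}$.
\end{lemma}

\begin{proof}
Let $V:=\cT v$. Lemma \ref{stab} gives $\|V\|_{H(\curl,B_{4r})}\lesssim1$. For $n\ge1$, take smooth fields $g,g'$ supported in $B_{4r_n}\setminus\overline{B_{r_n}}$ and put $U:=\cT(g+\curl g')$. Since $\G\curl g'=k^2\curl(\mathcal G^{(k)}*g')$, Lemma \ref{stab} gives $\|U\|_{H(\curl,B_{r_n})}\lesssim\|g\|+\|g'\|$. The field $U$ solves the homogeneous equation in $B_{r_n}$. By \eqref{recip} and Lemma \ref{local},
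\[
\Big|\int V\cdot g+\curl V\cdot g'\Big|=\Big|\int v\cdot U\Big|\lesssim r^{3/2}r_n^{-3/2}(\|g\|+\|g'\|).
\]
Hence, for every $n\ge0$, the $H(\curl)$ norm of $V$ on $\operatorname{supp}\kappa_n$ is $\lesssim2^{-3n/2}$. Now apply \eqref{reg} with $m=1$ to $\kappa_nV$, using $\dv(\ef V+v)=0$. Take $g=\kappa_nv$ under the first assumption and $g=0$ under the second. The terms containing $v$ occur only for $n=0$. We obtain $\|\kappa_nV\|_{\cH^1}\lesssim r_n^{-1}2^{-3n/2}$.
\end{proof}

\subsection{A Local Div-Curl Estimate}

Let $G:=(X-X_f)\Et$. This field is supported in $\overline\Omega$, and \eqref{LS2} gives
\begin{equation}\label{defect}
\Et-E_f=\cT G,\qquad\ba\Et-\ef E_f=G+\ef(\Et-E_f).
\end{equation}
Let $\Sigma$ be the union of the cells within distance $10d$ of $\partial\Omega$. For $s,r\ge d$, define
\begin{align*}
\mathfrak e(s)&:=\frac ds\|\Lambda\Et\|_{L^2(B_{10s})}+\Big(\frac ds\Big)^{1/2}\|\Lambda\Et\|_{L^2(\Sigma\cap B_{10s})}+d\|\Lambda\|_{L^3(B_{10s})},\\
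\mathfrak E(r)&:=\sum_n2^{-3n/2}\mathfrak e(4r_n).
\end{align*}

\begin{lemma}\label{consist}
If $s\ge d$ and $U\in H^1(\Omega)^3$ vanishes outside $B_s$, then $|\int_\Omega G\cdot U|\lesssim\mathfrak e(s)\,\cN_s(U)$.
\end{lemma}

\begin{proof}
Let $\Ut:=\sum\omega_j\fint_{Q_j}U$, summed over the $j$ with $3Q_j\subset\Omega$. This field is flat and vanishes on the cells with $j\notin\cJ$. All cells on which $U$ or $\Ut$ is nonzero lie in $B_{10s}$. On each cell, $d^{3/2}\sup_{Q_i}|\Ut|\le C\|U\|_{L^2(3Q_i\cap\Omega)}$, and
\begin{equation}\label{interp}
\|U-\Ut\|_{L^2(Q_i\cap\Omega)}+d^{5/2}\sup_{Q_i}|\nabla\Ut|\le
\begin{cases}
Cd\|\nabla U\|_{L^2(3Q_i)},&Q_i\subset\Omega\setminus\Sigma,\\
C\|U\|_{L^2(3Q_i\cap\Omega)},&Q_i\subset\Sigma .
\end{cases}
\end{equation}
The first case is Poincar\'e's inequality on $3Q_i$.

Since $X$ is symmetric and $\Ut$ is flat, $\int G\cdot\Ut=\sum_l\int\Ut_l\,\Et\cdot(\ba-\ef)e_l$. We insert \eqref{correctors} and integrate by parts. Using $\dv(\ba\Et)=0$, and $\ba\Et=\Et$ wherever $\nabla\Ut\ne0$, we get
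\[
\int G\cdot\Ut=\sum_l\int\sigma_l\cdot\big(\Ut_l\curl\Et+\nabla\Ut_l\times\Et\big)+\psi_l\nabla\Ut_l\cdot\Et+\Ut_l\,\varrho_l\cdot\Et .
\]
We estimate this integral and $\int G\cdot(U-\Ut)$ cell by cell, using \eqref{interp} and $\|G\|_{L^2(Q_i)}\lesssim\|\Et\|_{L^2(Q_i)}$. With $\Sigma':=\{x\in\Omega:\dist(x,\partial\Omega)<20d\}$, this gives
\[
\Big|\int G\cdot U\Big|\lesssim d\|U\|_{H^1(\Omega)}\|\Lambda\Et\|_{L^2(B_{10s})}+\|U\|_{L^2(\Sigma')}\|\Lambda\Et\|_{L^2(\Sigma\cap B_{10s})}+d\|U\|\,\|\Lambda\curl\Et\|_{L^2(B_{10s})}.
\]
Integration along the normals to $\partial\Omega$ gives $\|U\|_{L^2(\Sigma')}^2\le Cd\|U\|\|U\|_{H^1(\Omega)}\le C(d/s)\cN_s(U)^2$. For the last term, use H\"older's inequality and \eqref{global}.
\end{proof}

\begin{proposition}\label{key}
Let $r\ge d$, and let $\varphi$ be real and supported in $B_r$, with $|\varphi|+r|\nabla\varphi|\le1$. Then
\[
\Big|\int\varphi\big(\ba\Et\cdot\overline{\Et}-\ef E_f\cdot\overline{E_f}\big)\Big|\lesssim\big(r^{3/2}+\|\Et\|_{L^2(B_{3r})}\big)\mathfrak E(r).
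\]
\end{proposition}

\begin{proof}
Put $v_1:=\varphi\ef\overline{E_f}$ and $v_2:=\varphi\overline{\ba\Et}$. The integrand equals $\varphi(\ba\Et-\ef E_f)\cdot\overline{E_f}+\varphi\,\ba\Et\cdot\overline{(\Et-E_f)}$. By \eqref{defect} and \eqref{recip}, the integral is
\[
\int G\cdot\varphi\overline{E_f}+\int G\cdot\cT v_1+\overline{\int G\cdot\cT v_2}.
\]
Lemma \ref{local} gives $\cN_{4r}(\varphi\overline{E_f})+\|v_1\|+r\|\nabla'v_1\|\lesssim r^{3/2}$. Since $\ba\Et$ is divergence free, $\|v_2\|+r\|\dv v_2\|\lesssim\|\Et\|_{L^2(B_{3r})}$. Apply Lemma \ref{consist} to $\varphi\overline{E_f}$ and to each $\kappa_n\cT v_i$, and use Lemma \ref{decay}.
\end{proof}

\subsection{A-Priori Estimates in Each Cell and the Effective Heat Source}

\begin{proposition}\label{apriori}
Let $\Lambda^*(x_0):=\sup_j\Lambda_j(1+|z_j-x_0|/d)^{-1/4}$. Then
\[
\|\Et\|_{L^2(Q_j)}\lesssim\Lambda^*(z_j)^6d^{3/2}\quad(j\in\Z^3),\qquad q_j\lesssim\Lambda^*(z_j)^{12}d^3\quad(j\in\cJ).
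\]
\end{proposition}

\begin{proof}
Take $x_0=z_j$. We may assume $\dist(x_0,\Omega)\le2$, since otherwise $|\Et|\lesssim1$ on $Q_j$. For $\rho\ge d$, set
\[
\mathcal M:=1+\sup_{s\ge\rho}s^{-3/2}\|\Et\|_{L^2(B_s)},
\]
which is finite by \eqref{global}. On $B_{10s}$ we have $\Lambda\le C\Lambda^*(s/d)^{1/4}$. Hence, for bounded $s,r\ge\rho$,
\[
\mathfrak e(s)\le C\Lambda^*(d/s)^{1/4}s^{3/2}\mathcal M,\qquad\mathfrak E(r)\le C\Lambda^*(d/r)^{1/4}r^{3/2}\mathcal M .
\]
For $\rho\le r\le1$, choose a flat function $0\le\varphi\le1$ that equals $1$ on $B_r$, is supported in $B_{6r}$, and satisfies $|\nabla\varphi|\le C/r$. By \eqref{coercive}, Proposition \ref{key} and the boundedness of $E_f$,
\[
\int_{B_r}|\Et|^2\lesssim\Big|\int\varphi\,\ba\Et\cdot\overline{\Et}\Big|\lesssim r^3\big(1+\Lambda^*(d/\rho)^{1/4}\mathcal M^2\big).
\]
The radii $r\ge1$ are covered by \eqref{global}. So $\mathcal M^2\le C_1(1+\Lambda^*(d/\rho)^{1/4}\mathcal M^2)$, with $1\le C_1\lesssim1$ independent of $\rho$. The choice $\rho:=(2C_1\Lambda^*)^4d$ gives $\mathcal M^2\le2C_1$. Since $Q_j\subset B_\rho$, the first bound follows. The second follows from \eqref{LS2}.
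\end{proof}

Let $J_d:=\sum_{j\in\cJ}d^{-3}q_j\chi_{Q_j}$. Let $\mathfrak D(x_0,r)$ be the supremum of $|\int\varphi(J_d-J_f)|$ over the functions $\varphi$ of Proposition \ref{key}. For such a $\varphi$, the flat function $\widetilde\varphi:=\sum_j\omega_j\fint_{Q_j}\varphi$ is supported in $B_{3r}$, with $|\nabla\widetilde\varphi|\le C/r$ and $|\widetilde\varphi-\varphi|\le Cd/r$. By \eqref{LS2}, $\int\varphi J_d=\Im\int\widetilde\varphi\,\ba\Et\cdot\overline{\Et}$. Since $J_f=\Im(\ef E_f\cdot\overline{E_f})\lesssim1$, Proposition \ref{key} gives
\begin{equation}\label{disc}
\mathfrak D(x_0,r)\lesssim dr^2+\big(r^{3/2}+\|\Et\|_{L^2(B_{9r})}\big)\mathfrak E(3r).
\end{equation}

\subsection{The Parabolic Problem: Estimates Uniform in the Conductivity}

The response to a general $f$ is the time convolution of the response to $\chi_{(0,\infty)}$ with the measure $df$. It therefore suffices to treat $f=\chi_{(0,\infty)}$. Let $\Gamma(x,y,t)$ be the heat kernel of \eqref{heat}. It is nonnegative and symmetric, and $\int\Gamma c\,dy\le1$. Then
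\[
u(x,t)=\int V(x,y,t)J(y)\,dy,\qquad V(x,y,t):=\int_0^t\Gamma(x,y,\tau)\,d\tau .
\]
We fix $x$, and take derivatives and norms in $y$.

Let $D^+:=\bigcup_{j\in\cJ}B(y_j,2\delta)$. Let $\Psi$ be the identity outside $D^+$, and set
\[
\Psi(y):=y_j+2(|y-y_j|-\delta)_+\frac{y-y_j}{|y-y_j|}\quad\text{in }B(y_j,2\delta).
\]
This map is $2$-Lipschitz and constant on each $B(y_j,\delta)$. It moves points by at most $\delta\le d/8$.

\begin{lemma}\label{kernel}
We have $\Gamma\le Ct^{-3/2}$ everywhere, $\Gamma\le C(t+|x-y|^2)^{-3/2}$ for $|x-y|\ge d$, and $V\le C/\dist(x,D)$ for $y\in D$. For $R\ge d$ and measurable sets $A$,
\[
\int_{|y-x|>R}|\nabla V|^2\le\frac CR,\qquad\|V\|_{L^{6/5}(A)}\le C|A|^{1/2},\qquad\int_A|\nabla V|\le C|A|^{1/3}.
\]
\end{lemma}

\begin{proof}
We use the Nash--Davies bound; see \cite[Theorem 3.25]{CKS} and \cite[Chapter 3]{Dav}. It states that, for bounded Lipschitz $\phi$ with $\gamma|\nabla\phi|^2\le1$,
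\[
\Gamma(x,y,t)\le Ct^{-3/2}\exp\big(-|\phi(x)-\phi(y)|^2/(Ct)\big).
\]
The constant comes from Nash's inequality and depends only on $c_*$. Truncations of $\frac12|\Psi(\cdot)-x|$ are admissible, and so is $\min\{|\cdot-x|,\dist(x,D)\}$, because their gradients vanish on $D$. This gives the pointwise bounds.

The function $V_\epsilon:=\int_\epsilon^t\Gamma\,d\tau$ satisfies $-\dv(\gamma\nabla V_\epsilon)=c\Gamma|_{\tau=\epsilon}-c\Gamma|_{\tau=t}$. As in \cite{Sta}, we test with $\min\{V_\epsilon,\lambda\}$. Letting $\epsilon\to0$ gives
\[
\|\nabla\min\{V,\lambda\}\|^2\le C\lambda .
\]
Since $V\le C/R$ for $|y-x|>R$, the first integral bound follows. Sobolev's inequality gives $|\{V\ge\lambda\}|\le C\lambda^{-3}$. Therefore $|\{|\nabla V|>\lambda^2\}|\le C\lambda^{-3}+C\lambda\cdot\lambda^{-4}$. So $V$ is bounded in weak $L^3$ and $\nabla V$ in weak $L^{3/2}$, which gives the other two bounds.
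\end{proof}

Call $j\in\cJ$ \emph{near} if $\rho_j:=|z_j-x|\le4d$, and \emph{far} otherwise. The number of near indices is bounded. Put $u_{\rm near}:=\sum_{\rm near}\int_{D_j}VJ$, and let $W_d$ solve \eqref{W} with $J_d$ in place of $J_f$.

\begin{proposition}\label{thermal}
For all $t>0$ we have $|u-u_{\rm near}-W_d|\le C(d+\theta)\|J_d\|_{L^6}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the far cells.} For far $j$, let $m_j:=d^{-3/2}\|\nabla V\|_{L^2(Q_j)}+d\rho_j^{-3}$. Lemma \ref{kernel} gives $\sum_{R\le\rho_j<2R}d^3m_j^2\le C/R$. The cells in this sum have total volume at most $C\min\{R,1\}^3$. H\"older's inequality and summation over dyadic $R$ give
\begin{equation}\label{mj}
\sum_{\rm far}d^3m_j^{6/5}\le C\sum_RR^{-3/5}\min\{R,1\}^{6/5}\le C .
\end{equation}
In a far cell, $\dv(\gamma\nabla V)=c\Gamma$, and $0\le c\Gamma\le C\rho_j^{-3}$. Let $H$ solve $\Delta H=c\Gamma$ in $Q_j$ with $H=V$ on $\partial Q_j$. The energy estimate, the interior gradient estimate and Poincar\'e's inequality give
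\[
\sup_{\frac12Q_j}|\nabla H|\le Cm_j,\qquad\Big|H(y_j)-\fint_{Q_j}V\Big|\le Cdm_j .
\]
The gradient of $H\circ\Psi$ vanishes on $D_j$. Hence $w:=V-H\circ\Psi\in H_0^1(Q_j)$ solves $\dv(\gamma\nabla w)=\dv g$ with $g:=\nabla(H-H\circ\Psi)$. This field is supported in $\overline{B(y_j,2\delta)}$ and bounded by $Cm_j$. The energy estimate and Stampacchia's bound $\|w\|_{L^\infty}\le Cd\|g\|_{L^\infty}$ \cite{Sta} use only the lower bound on $\gamma$. They give $\|\nabla w\|\le C\delta^{3/2}m_j$ and $\|w\|_{L^\infty}\le Cdm_j$. Consequently,
\begin{equation}\label{farcell}
\sup_{D_j}\Big|V-\fint_{Q_j}V\Big|\le Cdm_j,\qquad\int_{B(y_j,2\delta)}|\nabla V|\le C\delta^3m_j .
\end{equation}

\emph{Step 2: spreading the source.} Let $u_d:=\int VJ_d$. By \eqref{mj}, \eqref{farcell} and Lemma \ref{kernel},
\[
|u-u_{\rm near}-u_d|\le Cd\sum_{\rm far}q_jm_j+\int_{B(x,5d)}VJ_d\le Cd\|J_d\|_{L^6}.
\]

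\emph{Step 3: removing the particles.} By linearity, assume $\|J_d\|_{L^6}=1$. The function $\partial_tW_d$ is the free heat flow of $J_d$, which is supported in $\overline\Omega$. So
\[
\|\partial_tW_d\|_{L^\infty}\le Ct^{-1/4},\qquad\|\nabla\partial_tW_d\|_{L^\infty}\le C\min\{t^{-3/4},t^{-2}\}.
\]
In particular $|\nabla W_d|\le C$, and $\widetilde W:=W_d(\Psi(\cdot),\cdot)$ satisfies $|\widetilde W-W_d|\le C\delta$. As $\gamma\nabla\widetilde W=\nabla\widetilde W$, the difference $u_d-\widetilde W$ solves \eqref{heat} with the source $b+\dv g$, where
\[
b:=\partial_tW_d-c\,\partial_t\widetilde W,\qquad g:=\nabla(\widetilde W-W_d).
\]
Both vanish outside $D^+$, and $g(\cdot,0)=0$. Duhamel's formula gives
\[
(u_d-\widetilde W)(x,t)=\int_0^t\!\!\int_{D^+}\Gamma(x,y,t-\tau)\,b(y,\tau)-\nabla V(x,y,t-\tau)\cdot\partial_\tau g(y,\tau)\,dy\,d\tau .
\]
Lemma \ref{kernel} for the near balls, and \eqref{mj}--\eqref{farcell} for the far balls, give $\int_{D^+}|\nabla V|\le C(\delta+\theta)$ at all times. Since $\int_0^\infty\|\partial_\tau g\|_{L^\infty}d\tau\le C$, the second term is at most $C(\delta+\theta)$. For the first term,
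\[
\int_{D^+}\Gamma(x,y,\tau)\,dy\le C\min\{1,\delta^3\tau^{-3/2}\}+C\sum_{\rm far}\delta^3(\tau+\rho_j^2)^{-3/2}=:\Upsilon(\tau).
\]
Both $\Upsilon$ and $\tau^{-1/4}$ are nonincreasing. By rearrangement, the first term is at most
\[
C\int_0^\infty\Upsilon(\tau)\tau^{-1/4}d\tau\le C\delta^{3/2}+C\sum_{\rm far}\delta^3\rho_j^{-3/2}\le C(d+\theta).\qedhere
\]
\end{proof}

It remains to compare $W_d$ with $W$. We have $W_d-W=V_0*(J_d-J_f)$, where $V_0(x,t):=\int_0^t(4\pi\tau)^{-3/2}e^{-|x|^2/4\tau}d\tau$. Uniformly in $t$, $V_0\le C|x|^{-1}$ and $|\nabla V_0|\le C|x|^{-2}$. If $\dist(x,\Omega)\le2$, the partition $(\kappa_n)$ with $x_0=x$ and $r_n=2^nd$ gives
\begin{equation}\label{WdW}
|W_d-W|(x,t)\le Cd^{3/2}\|J_d-J_f\|_{L^6}+C\sum_{n\ge1}r_n^{-1}\mathfrak D(x,4r_n).
\end{equation}
If $\dist(x,\Omega)>2$, we multiply $V_0(x-\cdot,t)$ by a fixed cutoff around $\Omega$. Then \eqref{WdW} holds with the right side $C\mathfrak D(x_0,\operatorname{diam}\Omega+2)$, for any $x_0\in\Omega$.

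\subsection{End of the Proof of Theorem \ref{T1}}\label{end1}

For a periodic cluster we take $L=1$. The energy estimate gives $\|\cE_l\|_{L^2(Q_j)}\lesssim d^{3/2}$. By Poincar\'e's inequality on $\T$ and Lemma \ref{equiv}, $\Lambda\lesssim1$ for every passive $\A$ with
\begin{equation}\label{flex}
|\A-\A_1|\lesssim d .
\end{equation}
Proposition \ref{apriori} then gives $\|\Et\|_{L^2(Q_j)}\lesssim d^{3/2}$ and $q_j\lesssim d^3$. The ball $B_{10s}$ meets at most $C(s/d)^3$ cells, of which at most $C(s/d)^2$ lie in $\Sigma$. Together with \eqref{disc}, this yields
\begin{equation}\label{rates}
\mathfrak e(s)\lesssim ds^{1/2},\qquad\mathfrak E(r)\lesssim dr^{1/2},\qquad\mathfrak D(x_0,r)\lesssim dr^2 .
\end{equation}
Since $\sum_nr_n\le C$, \eqref{WdW} gives $|W_d-W|\lesssim d$. By Proposition \ref{thermal},
\begin{equation}\label{final}
|u-u_{\rm near}-W|\lesssim d+\theta .
\end{equation}
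Lemma \ref{kernel} gives $0\le u_{\rm near}\lesssim d^3/\dist(x,D)$, which proves \eqref{main}. The same lemma and the symmetry of $V$ give $\int_{D_j}V(x,y,t)\,dx\le C|D_j|^{2/3}$. Hence $\fint_{D_j}u_{\rm near}\lesssim d^3|D_j|^{-1/3}$, which proves \eqref{inside}. \qed

\section{Proof of Theorem \ref{T2}}\label{random}

In this section the constants may depend on $K$ and $p$.

\subsection{Moment Bounds for the Correctors}

We rescale to $d=1$. The operators $X_j^0$ remain passive with the same $K_1$, and they are independent and identically distributed up to translation. The law of the correctors on $\T$ is therefore invariant under $\Z^3$. We drop the index $l$.

\begin{lemma}\label{moments}
For every $p<\infty$, the $p$-th moments of $\|\cE\|_{L^2(Q_0)}$, $\|\psi\|_{L^2(Q_0)}$ and $\|\sigma\|_{L^2(Q_0)}$ are bounded uniformly in $L$. There is a deterministic passive matrix $\A$ with $|\A_L-\A|_p\le C/L$.
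\end{lemma}

\begin{proof}
\emph{Step 1: hole filling.} Suppose $\dv(\ba^0\nabla\phi)=0$ in $B_{2R}$, with $R\ge20$. Test with $\varphi^2\overline{(\phi-\phi_0)}$, where $\varphi$ is a flat cutoff and $\phi_0$ is a constant. By \eqref{coercive},
\begin{equation}\label{cacc}
\int_{B_R}|\nabla\phi|^2\le CR^{-2}\int_{B_{2R}\setminus B_R}|\phi-\phi_0|^2 .
\end{equation}
By Poincar\'e's inequality on the annulus, the energy in $B_R$ is at most a fixed fraction, less than $1$, of the energy in $B_{2R}$. So there is $\alpha=\alpha(K)\in(0,1]$ such that solutions in $B_S$ satisfy
\begin{equation}\label{hole}
\|\nabla\phi\|_{L^2(B_R)}\le C(R/S)^\alpha\|\nabla\phi\|_{L^2(B_S)},\qquad1\le R\le S .
\end{equation}
Let $\dv(\ba^0\nabla v+g)=0$ on $\T$, with $g$ supported in $B_R$. Let $v'$ correspond in the same way to a field $g'$ supported outside $B_S$. By symmetry, $\int\nabla v\cdot g'=\int g\cdot\nabla v'$. Applying \eqref{hole} to $v'$ gives
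\begin{equation}\label{off}
\|\nabla v\|_{L^2(\T\setminus B_S)}\le C(R/S)^\alpha\|g\|
\end{equation}
for $R\le S\le L/2$. The bound extends to all $S\ge R$, since $\|\nabla v\|\le C\|g\|$ and $B_L$ covers $\T$.

\emph{Step 2: fluctuations.} We may assume $p\ge12/\alpha$. Let $\mu:=\big|\|\cE\|_{L^2(Q_0)}\big|_p$. The energy estimate gives $\mu\le CL^{3/2}$. Let $g$ be deterministic and supported in a ball of radius $R\ge1$, and let $F=\int_\T g\cdot\cE$ or $F=\int_\T g\cdot\ba^0\cE$. We claim that
\begin{equation}\label{fluct}
|F-\Ex F|_p\le CR^{3/p}\mu\|g\| .
\end{equation}
Replace the $j$-th cell by an independent copy. This changes $\ba^0$ by a bounded operator $Y_j$ acting in $Q_j$, changes $\cE$ to $\cE'=\cE+\nabla w$, and changes $F$ to $F_j$. The function $w$ solves both
\[
\dv\big((\ba^0+Y_j)\nabla w+Y_j\cE\big)=0\qquad\text{and}\qquad\dv\big(\ba^0\nabla w+Y_j\cE'\big)=0 .
\]
The first equation gives $\|\cE'\|_{L^2(Q_j)}\le C\|\cE\|_{L^2(Q_j)}$. For $F=\int g\cdot\cE$, the second gives $F_j-F=\int\nabla v\cdot Y_j\cE'$, with $v$ as in Step 1. For $F=\int g\cdot\ba^0\cE$, it gives $F_j-F=\int(\nabla v+g)\cdot Y_j\cE'$, where $v$ now corresponds to $\ba^0g$. In both cases \eqref{off} yields
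\[
\sum_j|F_j-F|^2\le C\|g\|^2\sum_{n\ge0}2^{-2n\alpha}\max_{z_j\in B_{C2^nR}}\|\cE\|_{L^2(Q_j)}^2 .
\]
A union bound gives $\big|\max\|\cE\|_{L^2(Q_j)}\big|_p\le C(2^nR)^{3/p}\mu$ for the $n$-th maximum. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} implies, for $p\ge2$, that $|F-\Ex F|_p\le C\sqrt p\,\big|(\sum_j|F_j-F|^2)^{1/2}\big|_p$. Since $3/p<\alpha$, \eqref{fluct} follows.

\emph{Step 3: the bound on $\mu$.} For an integer $1\le s\le L$, let $\psi_s(x)$ be the mean of $\psi$ over the cube of side $s$ centered at $x$. The function $\Ex\psi$ is $\Z^3$-periodic, so $\Ex\nabla\psi_s=0$. By \eqref{fluct}, $|\nabla\psi_s(x)|_p\le Cs^{3/p-3/2}\mu$.

Let $M_R:=\big|(\fint_{B_R}|\cE|^2)^{1/2}\big|_p$, for balls centered at $0$ with $R\ge20s$. Covering and stationarity give $M_{3R}\le CM_R$. Apply \eqref{cacc} to $\phi=e\cdot x+\psi_s+(\psi-\psi_s)$. Use Poincar\'e's inequality for $\psi_s$, and $\|\psi-\psi_s\|_{L^2(B_{2R})}\le Cs\|\nabla\psi\|_{L^2(B_{3R})}$. We obtain
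\[
M_R\le C\Big(1+s^{3/p-3/2}\mu+\frac sRM_R\Big).
\]
For $R=C's$ with $C'$ large, the last term is absorbed. Then \eqref{hole} gives
\[
\mu\le CR^{3/2-\alpha}M_R\le Cs^{3/2}+Cs^{3/p-\alpha}\mu .
\]
The resulting bound on $\mu$ also holds for $s>L$, because $\mu\le CL^{3/2}$. Choosing $s$ large gives $\mu\le C$.

\emph{Step 4: the bounds on $\psi$ and $\sigma$.} Let $\mathcal G_\T$ be the Green function of $-\Delta$ on $\T$, so that $|\nabla\mathcal G_\T(x)|\le C|x|^{-2}$. We have $\psi=-\dv(\mathcal G_\T*\cE)$ and $\sigma=\curl(\mathcal G_\T*\ba^0\cE)$. Consider first $\psi-\Ex\psi$ and $\sigma-\Ex\sigma$. The part $|x|<1$ of the kernel is bounded in $L^1$, so its contribution is controlled by Young's inequality and $\mu\le C$. By \eqref{fluct}, the part $R\le|x|<2R$ contributes at most $CR^{3/p-1/2}$ at each point. This is summable over dyadic $R\ge1$.

The expectations are $\Z^3$-periodic with mean zero. The fields $\nabla\Ex\psi$ and $\curl\Ex\sigma$ are bounded in $L^2(Q_0)$, and $\dv\Ex\sigma=0$. So $\Ex\psi$ and $\Ex\sigma$ are bounded in $L^2(Q_0)$ as well.

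\emph{Step 5: the limit of $\A_L$.} We may assume $20\le L\le L'\le2L$. Denote the objects on the larger torus by primes. The two periodized media agree on a cube of side $L$. Take a flat function $0\le\varphi\le1$ supported in this cube, with $\int\varphi\ge L^3/C$ and $|\nabla\varphi|\le C/L$. Inserting $\ba^0\cE_l=(I+\A_L)e_l+\curl\sigma_l$ and integrating by parts gives
\[
\int\varphi\,\cE_m'\cdot\ba^0\cE_l=e_m\cdot(I+\A_L)e_l\int\varphi-\int\psi_m'\nabla\varphi\cdot(I+\A_L)e_l+\int\sigma_l\cdot(\nabla\varphi\times\cE_m').
\]
The last two terms are $\mathcal O(L^2)$ in every moment. The left side is symmetric in the two fields. Exchanging their roles gives $|\A_L-\A_{L'}|_p\le C/L$. Summing over dyadic scales shows that $\A_L$ converges at this rate, and the limit $\A$ is passive. By \eqref{fluct}, $|\A_L-\Ex\A_L|_p\le CL^{3/p-3/2}\to0$, so $\A$ is deterministic.
\end{proof}

\subsection{End of the Proof of Theorem \ref{T2}}

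Return to the scale $d$, and take $L\ge1/d$ so large that $\cJ\subset[-L/2,L/2)^3$. Lemmas \ref{equiv} and \ref{moments} give $|\Lambda_j|_p\le C$ for every $p$. For $p>12$,
\[
\Ex\,\Lambda^*(x_0)^p\le\sum_j(1+|z_j-x_0|/d)^{-p/4}\,\Ex\Lambda_j^p\le C .
\]
By Proposition \ref{apriori}, all moments of $d^{-3/2}\|\Et\|_{L^2(Q_j)}$ and $d^{-3}q_j$ are bounded uniformly in $j$. The same is then true of $\|J_d\|_{L^6}$. The H\"older and Minkowski inequalities show that \eqref{rates} holds in every norm $|\cdot|_p$. So the right side of \eqref{WdW}, which does not depend on $t$, equals $d\,\mathcal C_1(x)$ with $\sup_x|\mathcal C_1(x)|_p\le C$. Proposition \ref{thermal} and Lemma \ref{kernel} now give the theorem with
\[
\mathcal C(x):=\mathcal C_1(x)+C\|J_d\|_{L^6}+Cd^{-3}\sum_{\rm near}q_j .
\]
This completes the proof. \qed

\section{Proofs of Propositions \ref{CM} and \ref{sharp}}

\subsection{Proof of Proposition \ref{CM}: The Effective Polarization Matrix}

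Let $L=1$. Near the origin, $\mathcal G_\T-\mathcal G^{(0)}$ is smooth and has cubic symmetry, and its Laplacian is $d^{-3}$. On $D_0$, the operator $\M_\T-\M$ therefore has the kernel $-\frac1{3d^3}I+\mathcal O(\delta^2d^{-5})$. The remainder defines an operator of norm at most $C|D_0|\delta^2d^{-5}$.

Let $\A'$ be the matrix obtained from \eqref{cell} by dropping this remainder. Both cell operators are $\eta^{-1}$ plus a real symmetric operator, so their inverses have norm at most $\ell_0^{-1}$. The resolvent identity gives
\[
|\A-\A'|\le C\frac{|D_0|}{d^3}\,\ell_0^{-2}\,|D_0|\delta^2d^{-5}\le CK^2(\delta/d)^2 .
\]
The modified problem reads $(\eta^{-1}+\M-\cR)P=\xi+\frac13\A'\xi$. Hence $\A'=\cP(I+\frac13\A')$, and $(I-\frac13\cP)(I+\frac13\A')=I$. So $I-\frac13\cP$ is invertible and $\A'=\A_{CM}$. This matrix is symmetric, and $\Im(\A'\xi\cdot\overline\xi)=d^{-3}\ell_0\|P\|^2\ge K^{-1}|\A'\xi|^2$. It is thus passive.

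For a ball, the spectrum of $\M$ on $L^2(D_0)^3$ consists of $0$, $\frac12$, $1$ and the numbers $n/(2n+1)$, $n\ge1$. The eigenspace of $\frac13$ consists of the constant fields, and the rest of the spectrum is at distance at least $\frac1{15}$. By \eqref{R}, $\|\cR\|\le C\delta^2$ on $L^2(D_0)^3$. The compression of $\cR$ to the constants is
\[
\frac{k^2}{6\pi}\fint_{D_0}\int_{D_0}\frac{dy\,dx}{|x-y|}+\mathcal O(\delta^4)=\frac4{15}k^2\delta^2+\mathcal O(\delta^4).
\]
By rotation invariance $\cP$ is scalar. The Schur complement with respect to the constants gives
\[
\vartheta\cP^{-1}=\eta^{-1}+\tfrac13-\tfrac4{15}k^2\delta^2+\mathcal O(\delta^4).
\]
So $|\A_{CM}^{-1}-\A_{\rm ball}^{-1}|\le C\delta^4/\vartheta\le C\delta d^3$. The scalar $\A_{\rm ball}$ is passive, since $\Im\A_{\rm ball}=(\ell_0/\vartheta)|\A_{\rm ball}|^2$. Both matrices have norm at most $K$, which gives the second estimate. If $\delta^2=\mathcal O(d^3)$, both satisfy \eqref{flex}, and Section \ref{end1} applies to them. \qed

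\subsection{Proof of Proposition \ref{sharp}: Optimality of the Error}

The identity $\Ein=E_f-\G X_fE_f$ bounds $\|E_f\|_{L^2(\Omega)}$ from below. Hence $\int J_f\ge2c_1$ for some $c_1>0$. By \eqref{rates}, $\int J=\int J_d\ge c_1$ for small $d$. Let $O$ be a closed unit ball on which $x_1\ge1+\sup_{y\in\Omega}y_1$, and let $x_*$ be its center.
\begin{enumerate}
\item On $O$ we have $\partial_1W(\cdot,1)=\partial_1V_0(\cdot,1)*J_f\le-c_2<0$. Translate the particles, with their thermal coefficients, by $b:=de_1/8$. The new cluster is admissible and has the same $\A$, hence the same $W$. A translation changes $\Ein$ only by a constant phase, so the new temperature is $u'(x,t)=u(x-b,t)$. Therefore
\[
(u'-W)(x_*+b,1)-(u-W)(x_*,1)=W(x_*,1)-W(x_*+b,1)\ge c_2d/8 .
\]
\item Let $u_1$ and $u_2$ correspond to $c|_D=1$ and $c|_D=2$. The difference $u_1-u_2$ solves the second heat equation with the source $\chi_D\partial_tu_1\ge0$. The function $\partial_tu_1$ is the free heat flow of $J$, so it is bounded below by a positive constant on $\Omega\times[\frac14,\frac12]$. For $1\le c\le2$ and $\gamma=1$, the heat kernel has a Gaussian lower bound with absolute constants \cite{SC}. Hence $(u_1-u_2)(x_*,1)\ge c_3|D|\ge c_4\theta$, while $W$ is the same for both choices.
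\item Since $\sum_jq_j\ge c_1$, some particle has $q_j\ge c_5d^3$. Here $V(x,y,1)=V_0(x-y,1)\ge c_6/|x-y|$ for $|x-y|\le2$. So $u_{\rm near}\ge c_0d^3/|x-y_j|$ in the stated range, and \eqref{final} gives the claim.
\end{enumerate}
For existence, take balls with $d=\delta^{1-h/3}$ and $\eta^{-1}=-\frac{1-\vartheta}3+\frac4{15}k^2\delta^2-i\vartheta$. Then \eqref{regime} holds, $K=1$ and $\A_{\rm ball}=iI$. By Proposition \ref{CM}, $\A\to iI$ as $\delta\to0$. \qed

\begin{thebibliography}{99}
\small
\bibitem{ARR} H. Ammari, F. Romero and M. Ruiz, Heat generation with plasmonic nanoparticles, \emph{Multiscale Model. Simul.} 16 (2018).
\bibitem{ARYZ} H. Ammari, M. Ruiz, S. Yu and H. Zhang, Mathematical analysis of plasmonic resonances for nanoparticles: the full Maxwell equations, \emph{J. Differential Equations} 261 (2016).
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
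\bibitem{Baffou} G. Baffou et al., Photoinduced heating of nanoparticle arrays, \emph{ACS Nano} 7 (2013).
\bibitem{BH} C. F. Bohren and D. R. Huffman, \emph{Absorption and Scattering of Light by Small Particles}, Wiley, 1983.
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, Moment inequalities for functions of independent random variables, \emph{Ann. Probab.} 33 (2005).
\bibitem{BBF} G. Bouchitt\'e, C. Bourel and D. Felbacq, Homogenization near resonances and artificial magnetism in three dimensional dielectric metamaterials, \emph{Arch. Ration. Mech. Anal.} 225 (2017).
\bibitem{CMS} X. Cao, A. Mukherjee and M. Sini, Effective medium theory for heat generation using plasmonics: a parabolic transmission problem driven by the Maxwell system, arXiv:2411.18091.
\bibitem{CKS} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
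\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{GGGM} J. Garnier, L. Giovangigli, Q. Goepfert and P. Millien, Scattered wavefield in the stochastic homogenization regime, arXiv:2309.07777.
\bibitem{GNO} A. Gloria, S. Neukamm and F. Otto, A regularity theory for random elliptic operators, \emph{Milan J. Math.} 88 (2020).
\bibitem{GO} A. Gloria and F. Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, \emph{Ann. Probab.} 39 (2011).
\bibitem{JO} M. Josien and F. Otto, The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative stochastic homogenization, \emph{J. Funct. Anal.} 283 (2022).
\bibitem{JR} M. Josien and C. Raithel, Quantitative homogenization for the case of an interface between two heterogeneous media, arXiv:1912.00724.
\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
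\bibitem{MRS} A. Mukherjee, S. S. Rodrigues and M. Sini, Feedback stabilization and tracking for heat equations using thermo-plasmonic nanoparticles as actuators, arXiv:2602.14581.
\bibitem{MS} A. Mukherjee and M. Sini, Heat generation using Lorentzian nanoparticles. The full Maxwell system, \emph{SIAM J. Appl. Math.} 84 (2024).
\bibitem{MT} F. Murat and L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997.
\bibitem{SC} L. Saloff-Coste, Uniformly elliptic operators on Riemannian manifolds, \emph{J. Differential Geom.} 36 (1992).
\bibitem{Sta} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, \emph{Ann. Inst. Fourier} 15 (1965).
\bibitem{Sus} T. A. Suslina, Homogenization of the stationary Maxwell system with periodic coefficients in a bounded domain, arXiv:1810.12294.
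\bibitem{Zhuge} J. Zhuge, Regularity of a transmission problem and periodic homogenization, arXiv:2008.06797.
\end{thebibliography}

\end{document}
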